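\documentclass[11pt, leqno]{article}

\usepackage[margin=25mm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{para}[theorem]{}

\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Gb}{\mathbb{G}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Fil}{\mathrm{Fil}}
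\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\Spf}{\mathrm{Spf}\,}
\newcommand{\simto}{\xrightarrow{\sim}}
\newcommand{\wt}{\widetilde}

\title{Constancy of Overconvergent $F$-isocrystals along Entire Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We prove that an overconvergent $F$-isocrystal with unipotent monodromy is constant along every entire curve over a non-archimedean field of characteristic $p$. We deduce that the base of a smooth projective family with level structure contains no nonconstant entire curve through an ordinary Mazur--Ogus point at which the infinitesimal Torelli theorem holds.
\end{abstract}
\tableofcontents

\section{Introduction}
Fix a perfect field $k$ of characteristic $p>0$ and a complete algebraically closed non-archimedean field $C$ whose valuation ring contains $k$. An entire curve in a variety $X$ is an analytic map $f : \Ab^{1,\an}_C \to X_C^\an$.

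Over the complex numbers, a polarized variation of Hodge structure is constant along every entire curve, by the curvature computation of Griffiths--Schmid \cite{GS69}. Hence a moduli space with an immersive period map is Brody hyperbolic; Viehweg--Zuo \cite{VZ03} proved the same for families of canonically polarized manifolds with quasi-finite moduli map. Non-archimedean entire curves were studied by Berkovich \cite{Berk90} in curves and by Cherry \cite{Che94} in abelian varieties. Javanpeykar--Vezzani \cite{JV21} proved hyperbolicity of the moduli of abelian varieties in residue characteristic zero. Over discretely valued $p$-adic fields, analogues of Borel's extension theorem are due to Oswal--Shankar--Zhu \cite{OSZ} for Shimura varieties of abelian type, and to Bakker--Oswal--Shankar--Yao \cite{BOSY} for geometric period images at large primes.

This paper concerns the same problem in characteristic $p$. Here moduli spaces need not be hyperbolic: Moret-Bailly \cite{MB81} constructed nonconstant families of supersingular abelian surfaces over $\Pb^1$. The $F$-isocrystal of such a family is nevertheless constant, so one can ask whether $F$-isocrystals satisfy the theorem of Griffiths--Schmid. Constancy results are known over algebraic bases. Convergent isocrystals on $\Pb^1$ are constant, and Tsuzuki \cite{Tsu21} proved that convergent $F$-isocrystals on abelian varieties over finite fields have constant Newton polygons. We know of no published result for transcendental entire curves. The method of \cite{JV21} is to show that the reduction of the curve is a point. It does not apply here, since the reduction may be an infinite chain of rational curves in the non-ordinary locus or in the boundary, even when the curve itself is ordinary.

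We answer the question by studying the solution matrix $Y$ of $f^*\E$. After lifting to Witt vectors, $Y$ has a family of Gauss norms depending on two real parameters: one measures the coefficients and the other is the radius. The logarithm of the norm is a convex function of these parameters. Since $f$ is entire, this function is finite near the origin along every ray of an open half-plane. The Frobenius structure determines its growth along each ray up to a bounded error, and convexity on a whole half-plane forces the growth to vanish. The relation between growth of solutions and Frobenius slopes goes back to Dwork \cite{Dwo73} and was developed by Chiarellotto--Tsuzuki \cite{CT09}; we prove the form of it that we need.

\subsection*{Main Results}
Let $X$ be a smooth quasi-projective $k$-variety, $\E$ an overconvergent $F$-isocrystal on $X$ with unipotent monodromy (Definition \ref{def:unip}), and $f$ an entire curve in $X$. The condition on $\E$ is automatic when $X$ is proper. For affine $X$ we prove that, on every closed disc, there is an isomorphism
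$$ f^*\E \simeq \E_{f(0)} \otimes A $$
compatible with connections and Frobenius structures, where $A$ is an overconvergent lift of the ring of functions on the disc (Theorem \ref{thm:main}). For general $X$ it follows that the Newton polygon of $\E$ is constant along $f$ and that $\E$ is constant on each formal germ of $f$ (Corollary \ref{cor:main}). There is no restriction on $p$, on the rank or on the slopes, and $f$ need not be defined over a discretely valued field.

Next let $\pi : \Yc \to X$ be a smooth projective family over a smooth quasi-projective $C$-variety such that $R^n\pi_*\Fb_\ell$ is constant for an odd prime $\ell \neq p$. Let $x \in X(C)$ be a point whose fiber has torsion-free crystalline cohomology and degenerate Hodge--de Rham spectral sequence. If the Newton and Hodge polygons of $H^n(\Yc_x)$ coincide and the map
$$ T_xX \to \bigoplus_i \Hom\bigl(H^{n-i}(\Yc_x,\Omega^i), H^{n-i+1}(\Yc_x,\Omega^{i-1})\bigr) $$
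is injective, then every entire curve through $x$ is constant. Theorem \ref{thm:hyp} proves this under a weaker condition on the two polygons. For Calabi--Yau varieties and for hypersurfaces, the condition is invertibility of the Hasse--Witt matrix of one fiber (Corollaries \ref{cor:CY} and \ref{cor:hypersurface}).

These are statements about entire curves. We do not prove an extension theorem for maps from a punctured disc.

\subsection*{Structure of the paper}
In section 2, we introduce the rings lifting a disc and evaluate overconvergent $F$-isocrystals on them, with uniform bounds.

In section 3, we show that unipotent monodromy makes the solutions converge on arbitrarily large discs.

In section 4, we estimate the growth of the solutions and prove the constancy theorem.

In section 5, we apply the theorem to the crystalline cohomology of smooth projective families.

\subsection*{Notations and conventions}
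\begin{itemize}
\item The valuation of $C$ is nontrivial, $\Oc_C$ is its valuation ring, and $\varpi \in C$ satisfies $0<|\varpi|<1$. The letter $L$ denotes a complete algebraically closed valued extension of $C$.
\item $\sigma$ is the Witt vector Frobenius, $[\,\cdot\,]$ is the Teichm\"uller map, and $|p|=p^{-1}$.
\item For $N \in \Rb$, $D_N$ is the closed disc $|z| \leq e^N$ over $C$ and $\|\cdot\|_N$ is its Gauss norm.
\item The norm of a vector or a matrix is the maximum of the norms of its entries.
\item A smooth pair $(Z,D)$ consists of a smooth separated $k$-scheme of finite type and a strict normal crossings divisor on it.
\end{itemize}

\section{Pullback of isocrystals to discs}
\subsection{Overconvergent Witt vectors}
\begin{para}\label{para:witt}
For $a=\sum_{i \gg -\infty} p^i[a_i] \in W(L)[1/p]$ and $s \geq 0$, put
$$|a|_s=\sup_{a_i \neq 0}\, p^{-i}|a_i|^s .$$
Thus $|\cdot|_0$ is the $p$-adic norm and $|\sigma a|_s=|a|_{ps}$. For $r>0$, let $B_L^r$ be the set of $a$ with $p^{-i}|a_i|^r \to 0$, and let $B_L=\bigcup_{r>0} B_L^r$. We use the following facts from \cite[\S4.2, \S5.1]{KL15}: $B^r_L$ is a ring, $|\cdot|_s$ is a multiplicative norm on it for $0 \leq s \leq r$, the subring $B^r_L \cap W(L)$ is complete for $|\cdot|_r$, and $B_L$ is a field. For nonzero $a \in B_L^r$, the function $\log|a|_s$ is a supremum of affine functions and is finite on $[0,r]$, so it is convex and continuous there.

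For $s>0$, let $L_s$ be the completion of the fraction field of $B_L^s$ for $|\cdot|_s$. Then $\sigma$ induces an isometry $L_{ps} \simto L_s$. For finitely many $c_j \in L$ we have
\begin{equation}\label{eq:teich}
\Bigl|\sum_j [c_j]-\Bigl[\sum_j c_j\Bigr]\Bigr|_s \leq p^{-1}\max_j |c_j|^s .
\end{equation}
Indeed, after scaling we may assume $\max_j|c_j|=1$, and then the difference lies in $pW(\Oc_L)$.
\end{para}

\begin{para}\label{para:series}
For $y=\sum_j y_jz^j \in W(C)[1/p][[z]]$, $s \geq 0$ and $u \in \Rb$, put
$$|y|_{s,u}=\sup_j\, |y_j|_s\, e^{ju} \in [0,\infty].$$
The function $\log|y|_{s,u}$ is a supremum of affine functions of $(s,u)$, hence convex and lower semicontinuous. We extend $\sigma$ by $\sigma(z)=z^p$, so that
\begin{equation}\label{eq:scale}
|\sigma y|_{s,u}=|y|_{ps,pu}.
\end{equation}
Define
$$A_N^r=\bigl\{\, y \in B_C^r[[z]] \ :\ |y|_{0,0}<\infty,\ \ |y_j|_r\, e^{jNr} \to 0 \,\bigr\}.$$
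This is a Banach ring for $\max(|\cdot|_{0,0},|\cdot|_{r,Nr})$. By convexity $A_N^r \subseteq A_N^s$ for $0<s \leq r$. The union $A_N=\bigcup_{r>0}A_N^r$ is a subring of $W(C)[[z]][1/p]$ stable under $\sigma$ and $d/dz$. For $b \in L$ with $|b| \leq e^N$, substituting $z=[b]$ gives a $\sigma$-equivariant homomorphism $A_N \to B_L$.

Let $R \geq 1$. We say that $y$ has \emph{size} at most $R$ on $D_N$ if $y$ lies in every $A_N^r$ and $|y|_{s,Ns} \leq R^s$ for all $s \geq 0$. Letting $s \to \infty$, we see that every Teichm\"uller digit of $y_j$ then has absolute value at most $Re^{-jN}$. Hence
\begin{equation}\label{eq:size}
|y|_{s,Ns} \leq p^{-1}R^s \quad \text{if $y$ has size at most $R$ and $y \equiv 0 \bmod p$.}
\end{equation}
For an analytic function $g=\sum g_jz^j$ on $D_N$ we put $\wt g=\sum [g_j]z^j$. It has size at most $\max(1,\|g\|_N)$.
\end{para}

We call $b \in L$ a \emph{generic point of $D_N$} if $|g(b)|=\|g\|_N$ for all $g \in C[z]$. Such a point exists for a suitable $L$.

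\begin{lemma}\label{lem:gauss}
Let $b$ be a generic point of $D_N$, $s>0$, and $y \in B_C^s[[z]]$ with $|y_j|_se^{jNs} \to 0$. Then $y([b]) \in L_s$ has norm $|y|_{s,Ns}$.
\end{lemma}
\begin{proof}
By density we may assume that $y=\sum_{i,j} p^i[c_{ij}]z^j$ is a finite sum. By (\ref{eq:teich}), $y([b])$ differs from $\sum_i p^i[\sum_j c_{ij}b^j]$ by an element of norm at most $p^{-1}|y|_{s,Ns}$. The latter sum has norm $|y|_{s,Ns}$ because $b$ is generic.
\end{proof}

\subsection{Evaluation of isocrystals}
In this subsection $X \subseteq \Ab^d_k$ is a smooth closed subscheme and $\E$ is a nonzero overconvergent $F$-isocrystal of constant rank on $X$, with coefficients in $W(k)[1/p]$.

\begin{para}\label{para:isoc}
Choose generators of the homogeneous ideal of the closure of $X$ in $\Pb^d_k$, and let $h_1,\dots,h_\nu \in W(k)[x_1,\dots,x_d]$ lift their dehomogenizations. Put $\eta=p^{-1/2}$, and for $\lambda \in p^{\Qb}$ with $\lambda>1$ consider the affinoid
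$$V_\lambda=\{\,x : |x_i| \leq \lambda,\ |h_j(x)| \leq \eta \text{ for all } i,j\,\}.$$
Every strict neighborhood of the tube of $X$ contains $V_\lambda$ for $\lambda$ close to $1$, and similarly for the tube of the diagonal. By the description of overconvergent $F$-isocrystals in \cite[\S1.2, \S2.2, \S2.3]{Ber96}, $\E$ therefore gives the following data for some $\lambda>\lambda'>1$:
\begin{itemize}
\item a finite projective module $M$ with integrable connection on $V_\lambda$;
\item a horizontal Taylor isomorphism between the two pullbacks of $M$ to $\{(x,x') \in V_\lambda^2 : |x-x'| \leq \eta\}$, which satisfies the cocycle condition;
\item a horizontal isomorphism $F^*M \simto M$ on $V_{\lambda'}$ compatible with the Taylor isomorphism, where $F$ is the $\sigma$-semilinear map $x_i \mapsto x_i^p$.
\end{itemize}
We write $M$ once and for all as a direct summand of a free module $\Oc^m$. Maps between pullbacks of $M$ are regarded as $m \times m$ matrices, by letting them vanish on the complement.

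A \emph{lift} of an analytic map $g : D_N \to X^\an_C$ is a tuple $P \in A_N^d$ of finite size whose reduction modulo $p$ is the tuple of coordinates of $g$. For example $\wt g$ is a lift. The same definitions apply over any $L$.
\end{para}

\begin{lemma}\label{lem:uniform}
There are a constant $c \geq 1$ and a non-increasing function $r(R)>0$, depending only on the data of {\rm \ref{para:isoc}}, with the following properties. Let $P,P'$ be lifts of size at most $R$ of two maps $D_N \to X_C^\an$, and let $r=r(R)$.
\begin{enumerate}[(i)]
\item The pullback $M_P$ of $M$ along $P$ is defined over $A_N^{pr}$. It has a connection and a horizontal isomorphism $\varphi_P : \sigma^*M_P \simto M_P$ over $A_N^r$.
\item Suppose that $0<s \leq r$, $u \leq Ns$ and $|P-P'|_{s,u} \leq \eta$. Then the Taylor isomorphism gives a horizontal isomorphism $M_{P'} \simto M_P$ on the disc $|z| \leq e^u$ over $C_s$. This map and its inverse have norm at most $c$.
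\item If $P$ and $P'$ lift the same map, then (ii) applies for all $0<s \leq r$ with $u=Ns$. The isomorphism is defined over $A^r_N$ and commutes with Frobenius.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $|P_i|_{s,Ns} \leq R^s$. The elements $h_j(P)$ and $\sigma(P_i)-P_i^p$, and $P_i-P_i'$ in case (iii), are divisible by $p$, and their sizes are bounded by a fixed power of $R$. By (\ref{eq:size}) their norms are at most $\eta$ for all $s$ below a bound depending only on $R$. So for small $r$ we can pull back the data of \ref{para:isoc} to the Banach rings in the statement. We define $\varphi_P$ as the Taylor isomorphism between the pullbacks along $\sigma(P)$ and $F(P)$, followed by the Frobenius structure of $M$. The compatibility in (iii) follows from the cocycle condition. For $c$ we take a bound for the supremum norms of the Taylor isomorphism and its inverse.
\end{proof}

\begin{para}\label{para:solution}
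For $x \in X(L)$, the constant lift $[x]=([x_1],\dots,[x_d])$ gives a $\varphi$-module $M_x$ over $B_L$. It is functorial for isometric embeddings of $L$ over $k$. The Newton polygon of $\E$ at $x$ is that of $M_x \otimes W(L)[1/p]$.

For a lift $P$, the connection on $M_P$ has coefficients in $B_C^r[[z]]$, and $B^r_C$ is a $\Qb$-algebra. Hence there is a unique horizontal isomorphism
$$Y_P : M_{P(0)} \otimes B_C^r[[z]] \simto M_P \otimes B_C^r[[z]]$$
which is the identity at $z=0$. We call its matrix the \emph{solution matrix} of $P$. Uniqueness gives
\begin{equation}\label{eq:frob}
Y_P\, \varphi_{P(0)}=\varphi_P\, \sigma(Y_P).
\end{equation}
\end{para}

\section{Convergence of solutions}
\subsection{Unipotent monodromy}
\begin{definition}\label{def:unip}
Let $X$ be a smooth $k$-variety. An overconvergent $F$-isocrystal $\E$ on $X$ has unipotent monodromy if, for every smooth pair $(Z,D)$ and every morphism $Z-D \to X$, the pullback of $\E$ to $(Z-D,Z)$ extends to a locally free convergent log isocrystal on $(Z,D)$ with nilpotent residues.
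\end{definition}

\begin{remark}\label{rem:unip}
The condition is stable under pullbacks and duals. By \cite[Theorem 6.4.5]{Ked07}, the extension exists if and only if the local monodromy is unipotent at the generic points of $D$. A rational map from $Z$ to a proper variety is defined at these points. So the condition holds when $X$ is proper, and more generally when $\E$ has such an extension to one proper smooth pair compactifying $X$.

The condition can also be tested on curves. If $k$ is finite, an $F$-isocrystal on $(Z-D,Z)$ extends as above as soon as its pullbacks to all smooth curves in $Z$ not contained in $D$ do \cite[\S2]{AE19}. For uncountable $k$ this is a theorem of Shiho \cite{Shi11}.
\end{remark}

\subsection{Solutions on large discs}
We keep the notation of \ref{para:isoc}.

\begin{lemma}\label{lem:transfer}
Let $P$ be a lift of size at most $R$ of a map $D_0 \to X_C^\an$ and let $r=r(R)$.
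\begin{enumerate}[(i)]
\item If $Y_P$ converges on the open unit disc over $C_s$ for one $s \in (0,r]$, then it does for all $s \in (0,r]$. In this case we call $P$ convergent.
\item Let $P'$ be a lift of size at most $R$ of a possibly different map, with $|P-P'|_{r,0} \leq \eta$. Then $P$ is convergent if and only if $P'$ is.
\end{enumerate}
In particular, convergence of $P$ depends only on the map that it lifts.
\end{lemma}
\begin{proof}
(i): This is Dwork's trick. Let $I$ be the set of $s \in (0,r]$ such that $|Y_P|_{s,u}<\infty$ for all $u<0$. It is an interval by convexity. By (\ref{eq:scale}) and (\ref{eq:frob}), for $s \leq r/p$ we have $s \in I$ if and only if $ps \in I$. So if $I$ is nonempty, it contains arbitrarily small numbers and a number larger than $r/p$. It then contains $(0,r/p]$, and hence all of $(0,r]$.

(ii): By Lemma \ref{lem:uniform}, the two connections are isomorphic on the closed unit disc over $C_r$.
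\end{proof}

\begin{proposition}\label{prop:conv}
If $\E$ has unipotent monodromy, then every lift of every map $g : D_0 \to X_C^\an$ is convergent.
\end{proposition}
\begin{proof}
We first make $g$ algebraic. Let $\Lambda$ be the henselization of $\Oc_C[z]$ along $(\varpi)$; its $\varpi$-adic completion is $\Oc_C\langle z\rangle$. Since $X$ is smooth and affine, $X(\Lambda[1/\varpi])$ is dense in $X(C\langle z\rangle)$ by \cite[Proposition 5.4.21]{GR03}. Let $R=\max(1,\|g\|_0)$ and choose $g' \in X(\Lambda[1/\varpi])$ with $\|g'-g\|_0^{r(R)} \leq \eta$. Lemma \ref{lem:transfer}-(ii) applies to the lifts $\wt g$ and $\wt g+\wt{g'-g}$. So we may assume $g \in X(\Lambda[1/\varpi])$.

The ring $\Lambda$ is a filtered colimit of \'etale $\Oc_C[z]$-algebras. Hence there are a finitely generated $k$-subalgebra $S_0 \subseteq \Oc_C$ containing $\varpi$ and an \'etale $S_0[z]$-algebra $S \to \Oc_C\langle z\rangle$ such that $g$ factors through a morphism $\Spec S[1/\varpi] \to X$. By \cite[Theorem 4.1]{dJ96}, $\Spec S_0$ has a smooth alteration on which the zero locus of $\varpi$ is a strict normal crossings divisor. The map $\Spec \Oc_C \to \Spec S_0$ lifts to this alteration, because $C$ is algebraically closed and the alteration is proper. Replace $\Spec S_0$ by an affine neighborhood of the image of the closed point, and $S$ by its base change. We may then assume that $S_0$ has \'etale coordinates $t_1,\dots,t_l$ over $k$ and that the zero locus of $\varpi$ is that of $t=t_1\cdots t_a$. The map $S_0 \to \Oc_C$ need no longer be injective, but the image of $t$ is nonzero.

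Let $\wt S$ be the $p$-adically complete \'etale algebra over $W(k)\langle t_1,\dots,t_l,z\rangle$ lifting $S$. Let $A^+$ be the ring of series in $z$ whose coefficients lie in $W(\Oc_C)$ and tend to zero $(p,[\varpi])$-adically. It is $p$-adically complete, $A^+/p=\Oc_C\langle z\rangle$, and its elements have size at most $1$ on $D_0$. By \'etaleness, $S \to \Oc_C\langle z\rangle$ lifts uniquely to a homomorphism
$$\beta : \wt S \to A^+, \qquad t_i \mapsto [t_i], \quad z \mapsto z,$$
and $\beta$ commutes with $\partial=\partial/\partial z$. Choose $\xi \in \wt S[1/t]^d$ lifting the coordinates of $\Spec S[1/t] \to X$. Then $\beta(\xi)$ is a lift of $g$.

The tuple $\xi$ maps a strict neighborhood $\{|t| \geq \rho\}$ in the generic fiber of $\Spf \wt S$ into $V_\lambda$, and $\xi^*M$ realizes the pullback of $\E$. By hypothesis, for $\rho<1$ close to $1$ it is the restriction of a convergent log $\nabla$-module $\overline M$ on the whole generic fiber. Since $z$ is not a logarithmic coordinate, convergence implies $\|\partial^n e/n!\|\,\gamma^n \to 0$ for every section $e$ of $\overline M$ and every $\gamma<1$. Thus the series $\sum_n (-z)^n\partial^n e/n!$ converge on $|z|<1$. They are horizontal for $\partial$ and take the value $e$ at $z=0$. For small $s$ we have $|[t]|_s \geq \rho$, so $\beta$ maps the unit disc over $C_s$ into $\{|t| \geq \rho\}$. Pulling back these series shows that $\beta(\xi)$ is convergent.
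\end{proof}

\begin{corollary}\label{cor:conv}
Suppose that $\E$ has unipotent monodromy. Let $f$ be an entire curve in $X$ and let $Y$ be the solution matrix of $\wt f$. For every $N \in \Rb$ we have $|Y|_{s,Ns}<\infty$ for all sufficiently small $s>0$.
\end{corollary}
\begin{proof}
Choose $a \in C$ with $|a|>e^N$ and apply Proposition \ref{prop:conv} to the lift $\wt f([a]z)$ of $f(az)$. Its solution matrix is $Y([a]z)$.
\end{proof}

\section{Growth of solutions}
We keep the notation of \ref{para:isoc}. Put $e=(\mathrm{rank}\,\E)!$ and $q=p^e$, so that all slopes of $\E$ lie in $e^{-1}\mathbb{Z}$. Let $\Hb=\{(s,u) \in \Rb^2 : s>0\}$.

\subsection{Growth along a ray}
\begin{lemma}\label{lem:ratio}
Let $s_0>0$ and $s_n=s_0/q^n$. Let $\Delta$ be a diagonal matrix whose entries $\Delta_i$ are powers of $p$, and let $E$ be a square matrix of the same size over $B_L^{s_0}$ such that $|E|_{s_n}<\min_i|\Delta_i|$ for all $n \geq 0$. Let $y_n$ be nonzero vectors over $L_{s_n}$ with
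$$y_{n+1}=(\Delta+E)\,\sigma^e(y_n).$$
Then the sequence $\kappa_n=|y_{n+1}|/|y_n|$ is non-decreasing and eventually constant.
\end{lemma}
\begin{proof}
We have $|E\sigma^e(y_n)|<|\Delta\sigma^e(y_n)|$, so $|y_{n+1}|=\max_i|\Delta_i||y_{n,i}|$. Let $i$ attain this maximum. Then $\kappa_n \leq |\Delta_i|$ and $|y_{n+1,i}|=|y_{n+1}|$. The latter equality gives $\kappa_{n+1} \geq |\Delta_i|$. Thus $\kappa_n \leq |\Delta_i| \leq \kappa_{n+1}$, and there are only finitely many $\Delta_i$.
\end{proof}

\begin{para}\label{para:basis}
Let $x \in X(L)$ and $\theta>0$. By the Dieudonn\'e--Manin theorem, $M_x \otimes W(L)[1/p]$ has a basis in which $\varphi^e$ is a diagonal matrix $\Delta_x$ of powers of $p$; with the entries in increasing order, $\Delta_x$ depends only on the Newton polygon. Since $B_L$ is $p$-adically dense in $W(L)[1/p]$, we can approximate this basis by a basis of $M_x$. By continuity of $|\cdot|_s$ at $s=0$, we obtain a basis of $M_x$ and constants $s_1>0$ and $c_1 \geq 1$ such that for $0<s \leq s_1$:
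\begin{itemize}
\item the matrix $G_x$ of $\varphi^e$ satisfies $|G_x-\Delta_x|_s \leq \theta$ and $|G_x^{-1}-\Delta_x^{-1}|_s \leq \theta$;
\item the norm on $M_x \otimes L_s$ defined by this basis and the norm induced from $L_s^m$ differ by a factor at most $c_1$.
\end{itemize}
For two points $x,x'$, such bases give a basis of $\Hom(M_x,M_{x'})$ in which $\varphi^e$ is $y \mapsto G_{x'}\sigma^e(y)G_x^{-1}$. If $\theta$ is small enough in terms of the two Newton polygons, this map has the form required in Lemma \ref{lem:ratio}.
\end{para}

\begin{definition}\label{def:generic}
An entire curve $f$ in $X$ is generically centered if for every $L$ and every $b \in L$ with $|b|<1$ there is an isometric embedding $\iota : C \to L$ over $k$ such that $\iota(f(0))=f(b)$.
\end{definition}

Any entire curve becomes generically centered after an extension of $C$ and a translation, as we will see in the proof of Theorem \ref{thm:main}. The condition makes the next estimate uniform on small discs.

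\begin{proposition}\label{prop:growth}
Suppose that $\E$ has unipotent monodromy. Let $f$ be an entire curve, let $Y$ be the solution matrix of $\wt f$, and put $\Phi(s,u)=\log|Y|_{s,u}$.
\begin{enumerate}[(i)]
\item For every $v \in \Hb$ there is $\delta(v) \geq 0$ such that $\Phi(v/q^n)=n\delta(v)+O(1)$ as $n \to \infty$.
\item Suppose that $f$ is generically centered and put $v_j=(1,-q^j\log p)$. There are constants $c_2$ and $j_0$ such that
$$\Phi(v_j/q^n) \leq c_2+(n-j)\,\delta(v_j) \qquad \text{for all } n \geq j \geq j_0.$$
\end{enumerate}
\end{proposition}
\begin{proof}
(i): Let $v$ lie on the ray $u=Ns$ and let $b \in L$ be a generic point of $D_N$. Apply Corollary \ref{cor:conv} to $N+1$. For small $s$ we can then evaluate $Y$ at $[b]$ and compose with the Taylor isomorphism between the two lifts $\wt f([b])$ and $[f(b)]$. This gives a nonzero element
$$y_s \in \Hom\bigl(M_{f(0)} \otimes L_s,\ M_{f(b)} \otimes L_s\bigr).$$
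By (\ref{eq:frob}) and Lemma \ref{lem:uniform}-(iii), we have $y_{s/p}=\varphi(y_s)$. By Lemmas \ref{lem:gauss} and \ref{lem:uniform},
\begin{equation}\label{eq:compare}
\bigl|\log|y_s|-\Phi(s,Ns)\bigr| \leq \log c.
\end{equation}
The asymptotic formula now follows from \ref{para:basis} and Lemma \ref{lem:ratio}, where $\delta(v)$ is the eventual value of $\log\kappa_n$. The constant term of $Y$ is a nonzero idempotent matrix, so $\Phi \geq 0$ and $\delta(v) \geq 0$.

(ii): We run the same argument for $N=-q^j\log p$ and check that the constants do not depend on $j$. All these discs lie in $D_0$, and $\wt f([b])$ and $[f(b)]$ have size at most $R=\max(1,\|f\|_0)$. So $y_s$ is defined, and (\ref{eq:compare}) holds, in a range of $s$ independent of $j$. Fix a basis of $M_{f(0)}$ as in \ref{para:basis}. Since $M_{f(b)}$ is the base change of $M_{f(0)}$ along the isometry $\iota$, the image of this basis is a basis of $M_{f(b)}$ with the same $\Delta_x$, $\theta$, $s_1$ and $c_1$. Thus, for all large $j$, Lemma \ref{lem:ratio} applies with $s_0=q^{-j}$. As the ratios are non-decreasing, each of them is at most its eventual value. We obtain
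$$\Phi(v_j/q^n) \leq \Phi(v_j/q^j)+(n-j)\,\delta(v_j)+2\log c+4\log c_1 .$$
It remains to bound $\Phi(v_j/q^j)=\Phi(q^{-j},-\log p)$. For small $s$ we have
$$|\wt f-\wt f(0)|_{s,-\log p} \leq p^{-1}R^s \leq \eta .$$
On this disc, the Taylor isomorphism between $\wt f$ and the constant lift $\wt f(0)$ is horizontal and is the identity at $z=0$, so it equals $Y$. Hence $\Phi(s,-\log p) \leq \log c$ by Lemma \ref{lem:uniform}-(ii).
\end{proof}

\subsection{The proof of the constancy theorem}
\begin{lemma}\label{lem:convex}
Let $\Psi : \Hb \to \Rb$ be convex and suppose that $\Psi(qv) \leq \Psi(v)$ for all $v$. Then $\Psi(s',u') \leq \Psi(s,u)$ whenever $s'>s$.
\end{lemma}
\begin{proof}
Put $v=(s,u)$ and $w=(s'-s,u'-u) \in \Hb$. For $n \geq 1$ we have
$$\Psi\bigl((1-q^{-n})v+w\bigr) \leq (1-q^{-n})\Psi(v)+q^{-n}\Psi(q^nw) \leq (1-q^{-n})\Psi(v)+q^{-n}\Psi(w).$$
A finite convex function on an open set is continuous, so we can let $n \to \infty$.
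\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be a smooth affine $k$-variety, $\E$ an overconvergent $F$-isocrystal on $X$ with unipotent monodromy, and $f$ an entire curve in $X$. For every $N \in \Rb$, the solution matrix of $\wt f$ defines an isomorphism
$$M_{f(0)} \otimes_{B_C} A_N \simto M_{\wt f}$$
of $A_N$-modules, compatible with connections and Frobenius structures.
\end{theorem}
\begin{proof}
It suffices to show that $Y$ has entries in $A_N$. Indeed, the same statement for the dual of $\E$ provides the inverse, and compatibility with Frobenius is (\ref{eq:frob}).

(i) First suppose that $f$ is generically centered. We use the notation of Proposition \ref{prop:growth}. The function $\delta(v)=\lim_n \Phi(v/q^n)/n$ is finite and convex on $\Hb$, and $\delta(qv)=\delta(v)$. For $v,v' \in \Hb$ and large $n$, Lemma \ref{lem:convex} gives $\delta(v')=\delta(q^nv') \leq \delta(v)$. So $\delta$ is a constant. Put
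$$\Psi(v)=\limsup_{n \to \infty}\ \bigl(\Phi(v/q^n)-n\delta\bigr).$$
This function is convex, it is finite by Proposition \ref{prop:growth}-(i), and $\Psi(qv)=\Psi(v)-\delta \leq \Psi(v)$. Lemma \ref{lem:convex} and Proposition \ref{prop:growth}-(ii) give
$$\Psi(2,0) \leq \Psi(v_j) \leq c_2-j\delta \qquad \text{for all } j \geq j_0.$$
Therefore $\delta=0$. It follows that $\Phi(q^{-n},0)$ is bounded as $n \to \infty$, and $|Y|_{0,0}<\infty$ by lower semicontinuity. Together with Corollary \ref{cor:conv} for $N+1$, this shows that $Y$ has entries in $A_N$.

(ii) In general, let $C'$ be the completed algebraic closure of $C(b_0)$, where $b_0$ is a generic point of $D_0$, and put $f'(z)=f(z+b_0)$. Let $L \supseteq C'$ and $b \in L$ with $|b|<1$. Then $b_0+b$ is again a generic point of $D_0$ over $C$, so $b_0 \mapsto b_0+b$ extends to an isometric embedding $\iota : C' \to L$ over $C$. It sends $f'(0)$ to $f'(b)$. Thus $f'$ is generically centered.

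We may assume $N>0$. The substitution $z \mapsto z+[b_0]$ is then an automorphism of the ring $A_N$ formed over $C'$, and it commutes with $d/dz$. The tuple $\wt f(z+[b_0])$ is a lift of $f'$. By (i) and Lemma \ref{lem:uniform}-(iii), the pullback of $M$ along it has a horizontal basis. Substituting back, $M_{\wt f}$ has a horizontal basis over the ring $A_N$ formed over $C'$. So $Y$ has entries in that ring. Its coefficients lie in $B_C$, and the assertion follows.
\end{proof}

An \emph{arc} in a $k$-variety $X$ is a morphism $\Spec C[[z]] \to X$. We say that an isocrystal is \emph{constant} on an arc if its value on $W(C)[[z]]$, which is a module with connection over $W(C)[[z]][1/p]$, has a horizontal basis.

\begin{corollary}\label{cor:main}
Let $X$ be a smooth quasi-projective $k$-variety, $\E$ an overconvergent $F$-isocrystal on $X$ with unipotent monodromy, and $f$ an entire curve in $X$. Then the Newton polygon of $\E$ at $f(a)$ is independent of $a \in C$, and $\E$ is constant on the formal germ of $f$ at every $a \in C$.
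\end{corollary}
\begin{proof}
By Jouanolou's lemma \cite{Jou73}, there is a torsor $X' \to X$ under a vector bundle such that $X'$ is affine. Coherent sheaves on $\Ab^{1,\an}_C$ have no higher cohomology, so $f$ lifts to $X'$. We may therefore assume that $X$ is affine. Evaluating the isomorphism of Theorem \ref{thm:main} at $z=[a]$ and using Lemma \ref{lem:uniform}-(iii), we get $M_{f(0)} \simeq M_{f(a)}$ as $\varphi$-modules. Extending scalars along $A_N \to W(C)[[z]][1/p]$ gives the second assertion for $a=0$. The general case follows by translation.
\end{proof}

\begin{remark}
The hypothesis on monodromy cannot be dropped. The direct image of the trivial isocrystal along the Artin--Schreier cover $y^p-y=z$ of $\Ab^1$ is not constant on $D_N$ for $N>0$, because the cover is connected over $D_N$. Nor can one replace $\Ab^1$ by $\Gb_m$: the extension of $\Oc(-1)$ by $\Oc$ with class $dz/z$ has unipotent monodromy and is not constant.
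\end{remark}

\section{Application to families of varieties}
\subsection{Crystalline cohomology along entire curves}
\begin{para}\label{para:family}
From now on $X$ is a smooth quasi-projective $C$-variety, $\pi : \Yc \to X$ is a smooth projective morphism and $n \geq 0$. An entire curve is an analytic map $\Ab^{1,\an}_C \to X^\an$ over $C$, and arcs are $C$-morphisms. We say that $\pi$ \emph{has level structure} if $R^n\pi_*\Fb_\ell$ is constant for some odd prime $\ell \neq p$. This can always be arranged by a finite \'etale cover of $X$.

For an arc $g$, let $H_g$ be the $n$-th crystalline cohomology of $g^*\Yc$ over $W(C)[[z]]$. We call $g$ \emph{isoconstant} if $H_g[1/p]$ has a horizontal basis.
\end{para}

\begin{proposition}\label{prop:family}
Suppose that $\pi$ has level structure and let $f$ be an entire curve in $X$. Then the Newton polygon of $H^n_\crys(\Yc_{f(a)})$ is independent of $a \in C$, and every formal germ of $f$ is isoconstant.
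\end{proposition}
\begin{proof}
The variety $X$, the morphism $\pi$ and a trivialization of $R^n\pi_*\Fb_\ell$ descend to a smooth finitely generated $\Fb_p$-subalgebra of $C$. So $\pi$ is the pullback of a smooth projective morphism $\pi_0 : \Yc_0 \to X_0$, where $X_0$ is smooth and quasi-projective over $k=\Fb_p$ and $R^n\pi_{0*}\Fb_\ell$ is constant. The curve $f$ gives an entire curve in $X_0$.

The $n$-th crystalline cohomology of $\pi_0$ is a convergent $F$-isocrystal whose formation commutes with base change \cite[\S3]{Ogu84}. It comes from an overconvergent $F$-isocrystal $\E$, because $\pi_0$ is smooth and proper and $X_0$ is smooth \cite{Amb23}. By Corollary \ref{cor:main}, it suffices to prove that $\E$ has unipotent monodromy. By Remark \ref{rem:unip} we can check this on smooth curves over finite fields mapping to $X_0$.

On such a curve, the local monodromy of $R^n\pi_{0*}\Qb_\ell$ is quasi-unipotent and is trivial modulo $\ell$ on a lattice. Its eigenvalues are roots of unity congruent to $1$ modulo $\ell$, hence equal to $1$ as $\ell$ is odd. By Katz--Messing \cite{KM74}, $\E$ and $R^n\pi_{0*}\Qb_\ell$ have the same characteristic polynomials of Frobenius, that is, they are companions. If one of two companions on a curve has unipotent local monodromy, then so does the other (\cite{Abe18}, \cite{Ked22}; see also \cite{CL18} for cohomology of smooth proper varieties). This proves the assertion.
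\end{proof}

\subsection{Hyperbolicity}
\begin{para}\label{para:MO}
A smooth projective $C$-variety $Z$ is \emph{Mazur--Ogus} if its crystalline cohomology is torsion-free and its Hodge--de Rham spectral sequence degenerates. Equivalently, the sum of its Hodge numbers equals the sum of its Betti numbers. If $\Yc_x$ is Mazur--Ogus, then by semicontinuity the Hodge numbers are constant near $x$. So the nearby fibers are Mazur--Ogus, and the Hodge and de Rham cohomology sheaves of $\pi$ are locally free near $x$ and commute with base change.

For Mazur--Ogus $Z$, put $h^a=\dim H^{n-a}(Z,\Omega^a)$ and $H=H^n_\crys(Z)$. Mazur's theorem \cite[Theorem 8.26]{BO78} says that the Hodge filtration $\Fil^iH^n_\dR(Z)$ is the image of $\varphi^{-1}(p^iH)$ in $H/p$. In particular the $F$-crystal $H$ has Hodge slope $a$ with multiplicity $h^a$. We say that $Z$ is \emph{ordinary at $i$} if the Newton polygon of $H$ passes through the vertex
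$$\Bigl(\sum_{a<i}h^a,\ \sum_{a<i}a\,h^a\Bigr)$$
of the Hodge polygon. If the two polygons coincide, this holds for all $i$.

For $x \in X(C)$, cup product with the Kodaira--Spencer class defines
$$\theta_{i,x} : T_xX \to \Hom\bigl(H^{n-i}(\Yc_x,\Omega^i),\, H^{n-i+1}(\Yc_x,\Omega^{i-1})\bigr).$$
Let $K_x \subseteq T_xX$ be the intersection of the kernels of $\theta_{i,x}$ over those $i$ at which $\Yc_x$ is ordinary.
\end{para}

\begin{proposition}\label{prop:arc}
Suppose that $\Yc_x$ is Mazur--Ogus. Let $\Sigma \subseteq X$ be a smooth locally closed subvariety through $x$ with $T_x\Sigma \cap K_x=0$. Then every isoconstant arc in $\Sigma$ centered at $x$ is constant.
\end{proposition}
\begin{proof}
Suppose that $g$ is such an arc and is not constant. Write $g(z)=g_1(z^{p^a})$ with $dg_1 \neq 0$. The module $H_g$ is the pullback of $H_{g_1}$ by $z \mapsto z^{p^a}$, and the same holds for their formal solution matrices. An arc is isoconstant exactly when its solution matrix and the inverse have bounded coefficients. So $g_1$ is isoconstant, and we may assume $dg \neq 0$.

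The crystalline cohomology of $g^*\Yc$ is computed by a perfect complex over the local ring $W(C)[[z]]$. By the Mazur--Ogus condition, its cohomology at the closed point and at the generic point have the same total dimension. So a minimal complex representing it has zero differentials. Hence $H=H_g$ is free, commutes with base change, and reduces modulo $p$ to de Rham cohomology.

Let $\Yc_x$ be ordinary at $i$. The Newton polygon lies above the Hodge polygon and meets it at the vertex in \ref{para:MO}. So the slopes before this vertex are at most $i-1$ and the slopes after it are at least $i$. Since $g$ is isoconstant, $H[1/p]$ is the scalar extension of $H^n_\crys(\Yc_x)[1/p]$, compatibly with $\nabla$ and $\varphi$. The projector onto the part of slopes at least $i$ therefore extends to a horizontal idempotent $\varepsilon$ of $H[1/p]$ commuting with $\varphi$.

Let $\Omega$ be an algebraic closure of $C((z))$, and embed $W(C)[[z]]$ in $W(\Omega)$ by the $\sigma$-equivariant map with $z \mapsto [z]$. The $F$-crystal $H \otimes W(\Omega)$ has the same Newton and Hodge polygons as $H^n_\crys(\Yc_x)$. By the Newton--Hodge decomposition \cite[Theorem 1.6.1]{Kat79}, it is a direct sum $H' \oplus H''$ of $F$-crystals, where the Newton and Hodge slopes of $H'$ are at most $i-1$ and those of $H''$ are at least $i$. Then $\varepsilon$ is the projector onto $H''$. Since $W(C)[[z]][1/p] \cap W(\Omega)=W(C)[[z]]$, it preserves $H$. By Mazur's theorem, $H''/p$ is $\Fil^i$ of the geometric generic fiber. Thus the direct summands $\varepsilon(H/p)$ and $\Fil^i$ of $H/p$ agree generically, and so they are equal.

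It follows that $\Fil^i$ is stable under the Gauss--Manin connection. The map $\Fil^i/\Fil^{i+1} \to \Fil^{i-1}/\Fil^i$ induced by this connection is cup product with the Kodaira--Spencer class \cite[1.4.1.7]{Kat72}. Hence $\theta_i(dg/dz)=0$. Write $dg/dz=z^m\tau$, where $\tau$ is a section of $g^*T\Sigma$ with $\tau(0) \neq 0$. As $\theta_i$ is a linear map of free $C[[z]]$-modules, $\theta_{i,x}(\tau(0))=0$. This holds for every $i$ at which $\Yc_x$ is ordinary, so $\tau(0) \in T_x\Sigma \cap K_x$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:hyp}
Let $\pi : \Yc \to X$ be as in {\rm \ref{para:family}}, with level structure. Let $x \in X(C)$ be a point such that $\Yc_x$ is Mazur--Ogus and $K_x=0$. Then every entire curve in $X$ passing through $x$ is constant.
\end{theorem}
\begin{proof}
Let $f(a)=x$. By Propositions \ref{prop:family} and \ref{prop:arc}, the formal germ of $f$ at $a$ is constant. The closed analytic subspace $f^{-1}(x)$ of $\Ab^{1,\an}_C$ then contains the formal neighborhood of $a$, so it is the whole line.
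\end{proof}

\begin{remark}
Some condition on the Newton polygon is necessary. For the universal principally polarized abelian surface with level structure, $\theta_{1,x}$ is injective at every point, but the families of \cite{MB81} give rational curves in the supersingular locus.
\end{remark}

\subsection{Calabi--Yau varieties and hypersurfaces}
\begin{lemma}\label{lem:HW}
Let $Z$ be a Mazur--Ogus variety of dimension $n$ whose Hasse--Witt matrix is invertible, that is, Frobenius is bijective on $H^n(Z,\Oc_Z)$. Then $Z$ is ordinary at $n$.
\end{lemma}
\begin{proof}
The Frobenius of $H^n_\dR(Z)$ kills $\Fil^1$ and induces the Frobenius on the quotient $H^n(Z,\Oc_Z)$. So slope $0$ occurs in $H^n_\crys(Z)$ with multiplicity $h^0$. By Poincar\'e duality and Serre duality, slope $n$ occurs with multiplicity $h^0=h^n$. The Newton and Hodge polygons have the same endpoints, and the assertion follows.
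\end{proof}

\begin{corollary}\label{cor:CY}
Let $\pi$ have level structure and relative dimension $n$. Suppose that $\Yc_x$ is Mazur--Ogus, has trivial canonical bundle and has invertible Hasse--Witt matrix, and that the Kodaira--Spencer map $T_xX \to H^1(\Yc_x,T_{\Yc_x})$ is injective. Then every entire curve through $x$ is constant.
\end{corollary}
\begin{proof}
Contraction with a volume form identifies $T_{\Yc_x}$ with $\Omega^{n-1}_{\Yc_x}$, so $\theta_{n,x}$ is injective. Apply Lemma \ref{lem:HW} and Theorem \ref{thm:hyp}.
\end{proof}

A general hypersurface of any degree and dimension has invertible Hasse--Witt matrix \cite{Kob75}. So the next result applies to every entire curve meeting a fixed dense open subset of the space of hypersurfaces.

\begin{corollary}\label{cor:hypersurface}
Let $n \geq 2$ and $d \geq n+2$, with $p \nmid d$. Let $G_z$ be a form of degree $d$ in $n+2$ variables whose coefficients are entire functions of $z$, such that $Z_a=\{G_a=0\} \subseteq \Pb^{n+1}_C$ is a smooth hypersurface for every $a \in C$. Suppose that the local system $H^n(Z_z,\Fb_\ell)$ on $\Ab^{1,\an}_C$ is constant for an odd prime $\ell \neq p$. If one $Z_a$ has invertible Hasse--Witt matrix, then all $Z_a$ are projectively equivalent.
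\end{corollary}
\begin{proof}
We may assume that $Z=Z_0$ has invertible Hasse--Witt matrix. Smooth hypersurfaces are Mazur--Ogus. Let $S$ be the polynomial ring in $n+2$ variables over $C$ and let $U \subseteq S_d$ be the open set of forms defining smooth hypersurfaces. The entire curve $G_z$ in $U$ lifts to the finite \'etale cover parametrizing trivializations of the local system. By Proposition \ref{prop:family}, its formal germ at $0$ is isoconstant.

Let $J \subseteq S$ be the ideal generated by the partial derivatives of $G_0$. Since $p \nmid d$, it contains $G_0$, and the partial derivatives form a regular sequence. We show that $\ker\theta_{n,G_0} \subseteq J_d$ by the usual Jacobian ring argument. Put $\mu=d-n-2$, so that $\Omega^n_Z \simeq \Oc_Z(\mu)$ and $\Omega_Z^{n-1} \simeq T_Z(\mu)$. For $v \in S_d$ and $w \in S_\mu$, the class $\theta_{n,G_0}(v)(w)$ is, up to sign, the image of $vw$ under the coboundary map of
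$$0 \to T_Z(\mu) \to T_{\Pb^{n+1}}|_Z(\mu) \to \Oc_Z(d+\mu) \to 0 .$$
By the Euler sequence and the vanishing of $H^1(Z,\Oc_Z(\mu))$, this image is zero exactly when $vw \in J$. The ring $S/J$ is Gorenstein with socle in degree $(n+2)(d-2) \geq d+\mu$. So $vS_\mu \subseteq J$ implies $v \in J$, as required.

Choose a complement $J'$ of $J_d$ in $S_d$ and put $\Sigma=(G_0+J') \cap U$. By Lemma \ref{lem:HW}, $T_{G_0}\Sigma \cap K_{G_0}=0$. The image of the Lie algebra of $\GL_{n+2}$ in $T_{G_0}U$ is $J_d$, so the action map $\GL_{n+2} \times \Sigma \to U$ is smooth at $(1,G_0)$. Hence the germ of $G_z$ can be written as $\gamma \cdot g$, where $\gamma \in \GL_{n+2}(C[[z]])$ and $g$ is an arc in $\Sigma$ centered at $G_0$. The two arcs carry isomorphic families, so $g$ is isoconstant. By Proposition \ref{prop:arc} it is constant.

Therefore every polynomial vanishing on the orbit of $G_0$ vanishes on the germ of $G_z$, and hence on the whole curve. Stabilizers of points of $U$ are finite \cite{MM64}, so all orbits in $U$ have the same dimension and are closed in $U$. Thus every $G_a$ lies in the orbit of $G_0$.
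\end{proof}

\end{document}
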